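# Joint control of a network of linear dynamical systems: minimax regret on every graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the simultaneous adaptive control of $m$ unknown linear systems with quadratic costs. The systems sit on the nodes of a known connected graph, over which their input matrices have total variation $V$. For every graph we determine the minimax regret over $T$ steps, up to a factor $\log T$ and an additive $O(\log^2T)$ per node. The answer is an isoperimetric functional of the graph, with sharp dependence on the state and input dimensions. Between the extremes $\sqrt{mT}$ and $m\sqrt T$, it has order $(mT)^{3/5}V^{2/5}$ on the path and $m^{1/3}(TV)^{2/3}$ on grids and bounded-degree expanders. One policy attains it without knowing $V$, without open-loop stability, and without initial stabilizing controllers.

## 1 Introduction

A principal reason to learn a linear dynamical system (LDS) is to control it. In the adaptive linear quadratic regulator (LQR), a state $x_t\in\mathbb R^d$ follows
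$$x_{t+1}=Ax_t+Bu_t+\eta_{t+1}$$
with $A,B$ unknown, and the learner chooses inputs $u_t\in\mathbb R^p$ to keep a quadratic cost small. Performance is measured by regret against the controller that knows $A$ and $B$ [2, 18]. Simchowitz and Foster [22] showed that the optimal regret is $p\sqrt{dT}$, up to logarithmic factors.

Often many related systems operate at once. Donnat, Klopp and Tyagi [8] describe their relatedness by a graph over which the parameters have small total variation (TV). For systems without inputs, they prove that a TV penalty can improve on separate estimation, under conditions linking $T$, the variation and the connectivity of the graph. We ask what such a graph is worth when the systems must be controlled. Information now has a price, so the learner must also decide where in the network to explore, and how much.

### 1.1 Controlling multiple LDSs under a total variation budget

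Let $G=([m],\mathcal E)$ be connected. Node $l$ evolves as
$$x_{l,t+1}=A_lx_{l,t}+B_lu_{l,t}+\eta_{l,t+1},\qquad t=0,\dots,T-1,\quad x_{l,0}=0,\tag{1.1}$$
with independent $\eta_{l,t}\sim\mathcal N(0,I_d)$. A policy chooses all $m$ inputs from the observed history of the network, possibly at random. Heterogeneity is measured by
$$\mathrm{TV}(B)=\sum_{\{l,l'\}\in\mathcal E}\|B_l-B_{l'}\|_{1,1}.$$

**Contributions.** We show that the minimax regret under $\mathrm{TV}(B)\le V$ is governed by
$$\Psi_G(T,V)=\inf_{r>0}\Bigg\{p\max_{S_1,S_2,\dots\text{ disjoint}}\ \sum_i\min\bigg(\sqrt{dT|S_i|},\ \frac{r^2|S_i|^2}{|\partial S_i|^2}\bigg)+\frac{TV}{r}\Bigg\}.\tag{1.2}$$

- Theorem 1 gives one policy whose regret is $O(\Psi_G\log T+m\log^2T)$ for all $V$ simultaneously. No condition links $T$, $V$ and $G$, and no factor $\log m$ appears.
- Theorem 2 shows that every policy has regret $\Omega(\Psi_G)-O(m)$. This holds on each individual graph and against fully adaptive exploration.
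- Corollaries 2 and 3 evaluate $\Psi_G$ on standard graphs. They exhibit intermediate regimes of order $T^{3/5}$ and $T^{2/3}$.
- The main technical step is Proposition 1. It bounds the cost of an optimal exploration design by the packing in (1.2), using effective resistances and a Nash-type inequality valid on every graph. Adaptation to $V$ comes from a random audit, which measures the current estimation error more cheaply than that error can be removed.

### 1.2 Related work

Joint identification on a graph is studied in [8] under a TV assumption and in [24] under quadratic variation. TV denoising is analyzed in [12, 17, 21]. In these works the learner does not choose the data. We bound a different loss, and do not claim to sharpen their estimation bounds.

The closest regret results concern multi-task LQR. Lee et al. [14] assume a shared low-dimensional basis. They obtain regret $\tilde O(\sqrt{T/m})$ per system when exploration is benign, and otherwise $\tilde O(\sqrt T+T^{3/4}/m^{1/5})$. Fallah, Toso and Anderson [10] gain the square root of the cluster size for clusters of identical systems; heterogeneity within a cluster adds a term linear in $T$ to their bound. Graph-coupled bandits go back to [6]. Liu [15] studies minimax rates in $T$ over fixed parameter sets, with constants that depend on the set. We know of no earlier matching bounds for adaptive control in terms of a graph and a heterogeneity level.

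We use several known ideas.

- Certainty equivalence with injected noise and doubling epochs follows [18, 22], and aborting on large states follows [5].
- Stabilization by switching is classical [11]. For single-system regret without an initial stabilizer, see [7, 13].
- Our denoising argument extends the noise splitting of [12], and the audit is a noisy form of threshold sampling [9].
- Proposition 1 uses Nash's method [20], dyadic truncation [4] and sparse certificates [19]. Isoperimetric bounds on a single effective resistance appear in [16].
- The lower bound uses the reduction from control to estimation of [22], instances near $B=0$ as in [5], and sparse product priors as in [3].

## 2 Problem setup and results

### 2.1 Notation

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_{1,1}$ for the entrywise $\ell_1$ norm. Also $\|x\|_P^2=x^\top Px$. The incidence matrix of $G$ is $D$, the canonical vectors are $e_l$, and $\partial S$ is the set of edges leaving $S$.

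Constants $c,C>0$ depend only on the parameter $\kappa$ below. Constants $\bar C$ may also depend on $d$ and $p$. None depends on $G,m,T$ or $V$. Throughout, $T\ge3$ and $L=\log T$.

### 2.2 Setup and preliminaries

For a stabilizable pair $\theta=[A\ B]$, the Riccati solution $P(\theta)$ and the optimal gain $K(\theta)$ satisfy
$$P=I+K^\top K+(A+BK)^\top P(A+BK),\qquad K=-(I+B^\top PB)^{-1}B^\top PA.\tag{2.1}$$
Fix $\kappa\ge2$. Let $\Theta_\kappa$ be the set of stabilizable pairs with $\|A\|,\|B\|,\|P\|\le\kappa$; it contains unstable systems. Write $P_l=P(\theta_l)$ and $K_l^*=K(\theta_l)$. The regret is
$$\mathrm{Reg}=\sum_{l=1}^m\mathrm{Reg}_l,\qquad \mathrm{Reg}_l=\mathbb E\sum_{t<T}\big(\|x_{l,t}\|^2+\|u_{l,t}\|^2\big)-T\operatorname{Tr}P_l .$$
When the expected cost is finite, completing the square and telescoping give
$$\mathrm{Reg}_l=\mathbb E\sum_{t<T}\|u_{l,t}-K_l^*x_{l,t}\|^2_{I+B_l^\top P_lB_l}-\mathbb E\|x_{l,T}\|^2_{P_l}.\tag{2.2}$$

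The following perturbation bound is of a standard kind [18, 22]. A proof is in Appendix B.

**Lemma 1.** There are $\varepsilon_0>0$ and $\rho<1$, depending only on $\kappa$, with the following property. If $\theta=[A\ B]\in\Theta_\kappa$ and $\|\theta'-\theta\|_F\le2\varepsilon_0$, then $\theta'$ is stabilizable, $\|K(\theta')\|\le C$, and
$$\|P(\theta')-P(\theta)\|_F+\|K(\theta')-K(\theta)\|_F\le C\|\theta'-\theta\|_F.$$
Moreover, $\|(A+BK(\theta'))x\|_{P(\theta)}\le\rho\|x\|_{P(\theta)}$ for all $x$.

### 2.3 Graph–geometry parameters

**Isoperimetric packing.** For $N\ge1$ and $r>0$, put
$$\varphi(S)=\min\Big\{\sqrt{N|S|},\ \big(r|S|/|\partial S|\big)^2\Big\},\qquad \Phi_N(r)=\max_{S_1,S_2,\dots\text{ disjoint}}\sum_i\varphi(S_i).$$
We set $\varphi(\emptyset)=0$ and $\varphi([m])=\sqrt{Nm}$. Thus $\Psi_G(T,V)=\inf_r\{p\,\Phi_{dT}(r)+TV/r\}$. The function $\Phi_N$ is continuous and nondecreasing, and
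$$\sqrt{Nm}\le\Phi_N(r)\le m\sqrt N,\qquad \Phi_N(2r)\le4\Phi_N(r),\qquad \varphi(S)\le|S|\ \text{ if }|\partial S|\ge rN.\tag{2.3}$$
For the last claim, use the first term of the minimum if $|S|\ge N$ and the second otherwise. The identity $\Phi_{aN}(a^{1/4}r)=\sqrt a\,\Phi_N(r)$ also gives
$$\Psi_G(n,V)\le\sqrt{n/T}\;\Psi_G(T,V),\qquad n\le T.\tag{2.4}$$

**Design cost.** Let $r\ge1/N$. Remove $\lceil rN\rceil$ maximal spanning forests from $G$, one after another, and let $H$ be their union. It has at most $2mrN$ edges. Define
$$\mathcal C_N(r)=\min\ \sum_l\Big(w_l+\frac{N\|e_l-D^\top f_l\|^2}{w_l}\Big)\quad\text{subject to}\quad \sum_l\frac{f_l(e)^2}{w_l}\le\frac L{r^2}\quad(e\in H).\tag{2.5}$$
The minimum is over $w\in[1,\sqrt N]^m$ and flows $f_1,\dots,f_m\in\mathbb R^{\mathcal E}$ supported on $H$. This is a convex program. The variable $w_l$ will be the exploration energy at node $l$.

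For comparison, take $w\equiv1$ and let $f_l$ be the $l$th row of $D^\dagger$. The largest constraint sum is then the squared inverse scaling factor $\mu^2$ of [8, 12]. In (2.5), both the flows and the noise levels are optimized.

**Proposition 1.** For every connected $G$, every $1\le N\le T^2$ and every $r\ge1/N$,
$$\mathcal C_N(r)\le CL\,\big(\Phi_N(r)+m\big),$$
with $C$ absolute.

The proof is in Appendix A.

### 2.4 Main results

**Theorem 1 (Upper bound).** There is a policy, depending only on $(G,T,\kappa,d,p)$, such that for all $\theta_1,\dots,\theta_m\in\Theta_\kappa$,
$$\mathrm{Reg}\le C\,\Psi_G\big(T,\mathrm{TV}(B)\big)\log T+\bar C\,m\log^2T .$$

**Theorem 2 (Lower bound).** For every $V\ge0$ and every policy, there are $\theta_1,\dots,\theta_m\in\Theta_\kappa$ with all $A_l=I_d/2$ and $\mathrm{TV}(B)\le V$ such that
$$\mathrm{Reg}\ge c\,\Psi_G(T,V)-\bar C\,m,$$
with $c$ absolute.

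**Corollary 1.** On every connected graph, the minimax regret $\mathfrak R_G(T,V)$ over $\{\theta\in\Theta_\kappa^m:\mathrm{TV}(B)\le V\}$ satisfies
$$c\,\Psi_G(T,V)-\bar Cm\ \le\ \mathfrak R_G(T,V)\ \le\ C\,\Psi_G(T,V)\log T+\bar Cm\log^2T .$$
The same bounds hold under the constraint $\mathrm{TV}(A)+\mathrm{TV}(B)\le V$.

For $m=1$ we have $\Psi_G=p\sqrt{dT}$, the rate of [22]. The next two corollaries are proved in Appendix C.

**Corollary 2 (The path is the worst graph).** For every connected $G$,
$$\Psi_G(T,V)\lesssim p\sqrt{dmT}+\min\big\{pm\sqrt{dT},\ d^{1/5}(pmT)^{3/5}V^{2/5}\big\}.$$
For the path the two sides have the same order. The implied constants are absolute.

**Corollary 3 (Well connected graphs).** Let $G$ have average degree $\bar\Delta>0$. Suppose that $|\partial S|\ge c_1\bar\Delta\sqrt{|S|}$ whenever $|S|\le m/2$. Then, with constants depending only on $c_1$,
$$\Psi_G(T,V)\asymp p\sqrt{dmT}+\min\big\{pm\sqrt{dT},\ (pm)^{1/3}(TV/\bar\Delta)^{2/3}\big\}.$$

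**Example 1.** For fixed $d,p$, the usual isoperimetric inequalities give $\Psi_G\asymp\sqrt{mT}+\min\{m\sqrt T,\ \mathcal I\}$, with $\mathcal I$ as follows.

| Graph | $\mathcal I$ |
|---|---|
| Path | $(mT)^{3/5}V^{2/5}$ |
| Equal-sided grid of fixed dimension $\ge2$, star, bounded-degree expander | $m^{1/3}(TV)^{2/3}$ |
| Erdős–Rényi $G(m,q)$ with $q\ge C\log m/m$, with high probability | $m^{-1/3}(TV/q)^{2/3}$ |
| Complete graph | $m^{-1/3}(TV)^{2/3}$ |

In each row, as $m\to\infty$, $\Psi_G=o(m\sqrt T)$ exactly when the average variation per edge is $o(T^{-1/4})$.

**Example 2 (Large networks).** Fix $T$, and take any connected graphs with $m\to\infty$ and $V=o(m)$. By Corollary 2, the limiting regret per node is at most $\bar C\log^2T$. A single system operated alone has minimax regret of order $\sqrt T$, up to logarithms.

**Remark 1 (Which similarity matters).** Theorem 1 allows unrelated $A_l$, while in Theorem 2 they are equal and known. Letting $V\to\infty$ shows that similarity of the $A_l$ alone leaves the worst-case rate at $pm\sqrt{dT}$. All polynomial gains come from the input matrices.

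**Remark 2 (Scope).** The policy is centralized. For fixed $\kappa,d,p$, its main work is to solve $O(\log T\log(mT))$ convex programs of size polynomial in $m$. The constant $\bar C$ comes partly from switching over a net of $\Theta_\kappa$ and grows very fast with the dimension; see [7] for an exponential obstruction in a related model. We do not determine whether the factor $\log T$ is necessary.

## 3 Proof of Theorem 1

Write $V=\mathrm{TV}(B)$ and $\mathrm{err}(B')=\sum_l\|B'_l-B_l\|_F^2$. We may assume $T\ge\bar C$, since otherwise the zero input has regret at most $\bar Cm$. The policy uses a fallback controller, constructed in Appendix B.

**Lemma 2.** For $n\ge\bar C$ there is a single-system policy $\mathrm{Safe}(n)$ with the following properties for every $\theta\in\Theta_\kappa$.

(a) Start from any state $x$, and let $J$ be the cost of $n$ steps plus $\|x_n\|^2$. Then $\mathbb EJ^2\le\bar C(\|x\|^2+n)^2$. Moreover, $J\le\bar C(\|x\|^2+n)$ with probability at least $1-e^{-cn}$.

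(b) For a suitable $n_0=\lceil\bar CL\rceil$, a run of $\mathrm{Safe}(n_0)$ from $0$ yields $\theta^0\in\Theta_\kappa$ such that $\|\theta^0-\theta\|_F\le\varepsilon_0$ with probability at least $1-2T^{-10}$.

**The policy.** Every node first runs $\mathrm{Safe}(n_0)$ and obtains $\theta^0_l=[A_l^0\ B_l^0]$. Let $\mathbb B_l$ be the Frobenius ball of radius $\varepsilon_0$ around $\theta_l^0$. Initialize
$$K_l=K(\theta_l^0),\qquad \widehat B^{(1)}=B^0,\qquad \hat e_1=4\kappa^2dpm.$$
Fix $n_1=\lceil\bar CL\rceil$ with $\bar C$ large. If $\|x_{l,t}\|^2>n_1$ at some time $t\ge n_0$, node $l$ *retires* and runs $\mathrm{Safe}(T)$ for the remaining time.

In a *block* of length $n$ with energies $w\in[1,n]^m$, each unretired node plays
$$u_{l,t}=K_lx_{l,t}+\sqrt{w_l/n}\;\gamma_{l,t},\qquad \gamma_{l,t}\sim\mathcal N(0,I_p)\text{ independent}.$$
The block returns
$$\bar B_l=(nw_l)^{-1/2}\sum_tx_{l,t+1}\gamma_{l,t}^\top$$
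and the least-squares coefficient $\widehat F_l$ of $x_{l,t+1}$ on $x_{l,t}$. Both are set to zero if the node has retired by the end of the block.

Epoch $k=1,2,\dots$ consists of two blocks of length $n=n_k=2^{k-1}n_1$, and the policy stops at time $T$. Every epoch that is started has $d\le n\le T$. Put $N=dn$. The constants $c_0,C_2,C_3$ below are fixed in the proof.

1. *Explore.* Choose the largest power of two $r\in[1/N,2mT]$ with $p\,\mathcal C_N(r)\le c_0n\hat e_k$. Run a block with the optimal energies of (2.5), and compute
$$\widetilde B=\operatorname*{argmin}_{B'_l\in[-\kappa,\kappa]^{d\times p}}\ \frac12\sum_l\|\bar B_l-B'_l\|_F^2+\lambda\,\mathrm{TV}(B'),\qquad\lambda=C_2L/r.\tag{3.1}$$
If there is no such $r$, use $w\equiv1$ and set $\widetilde B=\widehat B^{(k)}$.

2. *Audit.* Draw independent $\upsilon_l$, uniform on $(0,1)$, and set
$$z=C_3dpL,\qquad \alpha=\frac1L\max\Big\{1,\sqrt{\frac n{mdp^2}}\Big\},\qquad \delta_l^2=\max\Big\{\frac zn,\frac{\upsilon_l}\alpha\Big\}.$$
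Run a block with $w_l=z/\delta_l^2\in[1,n]$. From its output define
$$\mathrm{aud}(B')=\sum_l\mathbf 1\{\|\bar B_l-B'_l\|_F>2\delta_l\}\,\max\{\|\bar B_l-B_l'\|_F^2,\ 1/\alpha\}.$$
Let $\widehat B^{(k+1)}$ be whichever of $\widehat B^{(k)}$ and $\widetilde B$ has the smaller score, and let $\hat e_{k+1}$ be that score.

3. *Update.* Using $\widehat F_l$ from the audit block, project $[\widehat F_l-\widehat B_l^{(k+1)}K_l\ \ \ \widehat B_l^{(k+1)}]$ onto $\mathbb B_l$. Replace $K_l$ by the optimal gain of the projected pair.

Step 1 thus spends a small fraction of what the policy believes it is currently losing.

**Three lemmas.** Call node $l$ *sound* if $\theta_l\in\mathbb B_l$. Let $\mathcal F_l$ be the event that it is unsound or retires. The *past* of a block includes the choice of its energies.

**Lemma 3.** We have $\mathbb P(\mathcal F_l)\le CT^{-10}$, and the expected cost of node $l$ on $\mathcal F_l$ is at most $\bar C$. In each block:

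(a) $\mathbb E\big[\mathbf 1_{\mathcal F_l^c}\sum_t\|u_{l,t}-K_l^*x_{l,t}\|^2\big]\le C\,\mathbb E\big[n\|K_l-K_l^*\|_F^2\mathbf 1_{\rm sound}+pw_l\big]$.

In each completed block, moreover:

(b) $\mathbb E\min\{1,\|\widehat F_l-A_l-B_lK_l\|_F^2\}\le\bar CL/n$.

(c) $\mathbb E\|\bar B_l\|_F^4\le\bar CT^4$, and $\bar B_l=B_l+\Xi_l$ outside $\mathcal F_l$. Given the past, the $\Xi_l$ are independent and centered, and each entry $\xi_l$ of $\Xi_l$ satisfies
$$\mathbb E\big[e^{s\sqrt{w_l}\,\xi_l}\mid\text{past}\big]\le e^{Cs^2},\qquad|s|\le c\sqrt n.\tag{3.2}$$

**Lemma 4 (Exploration).** Let $\mathcal A$ be an event determined by the past, on which Step 1 finds a value $r$. Then
$$\mathbb E\big[n\,\mathrm{err}(\widetilde B)\mathbf 1_{\mathcal A}\big]\le C\,\mathbb E\big[\big(p\,\mathcal C_N(r)+nVL/r\big)\mathbf 1_{\mathcal A}\big]+\bar Cm .$$

**Lemma 5 (Audit).** There is a random $\Delta_k\ge0$ such that both estimates $B'$ audited in epoch $k$ satisfy
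$$\mathrm{aud}(B')\le8\,\mathrm{err}(B')+\Delta_k,\qquad \mathrm{err}(B')\le18\,\mathrm{aud}(B')+\Delta_k .$$
With $w$ the audit energies, $n\,\mathbb E\Delta_k+p\,\mathbb E\sum_lw_l\le CLp\sqrt{dmn}+\bar CmL$.

**Putting everything together.** Let $b_k=L\Psi_G(n_k,V)+\bar CmL$ with $\bar C$ large. By (2.3), the bound in Lemma 5 is at most $Cb_k$.

First, there is a power of two $r^*\in[1/N,2mT]$ with
$$p\,\mathcal C_N(r^*)+nVL/r^*\le Cb_k.\tag{3.3}$$
To find it, take $r$ within a factor two of the infimum defining $\Psi_G(n,V)$, clip it to $[1/N,mT]$, and round it up. Clipping from below is harmless because (2.3) gives $\Phi_N(1/N)\le m+\sqrt{Nm}$. Clipping from above is harmless because $nV/(mT)\le\kappa dpm$. Proposition 1 now gives (3.3).

Next consider a completed epoch, and let $\mathcal A=\{p\,\mathcal C_N(r^*)\le c_0n\hat e_k\}$. On $\mathcal A$ the policy chooses some $r\ge r^*$, so Lemma 4 yields
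$$\mathbb E[n\,\mathrm{err}(\widetilde B)\mathbf 1_{\mathcal A}]\le Cc_0\,n\,\mathbb E\hat e_k+Cb_k .$$
On $\mathcal A^c$ we have $n\hat e_k\le Cb_k/c_0$. Also
$$\mathrm{err}(\widehat B^{(k)})\le18\hat e_k+\Delta_{k-1},\qquad\Delta_0:=0.\tag{3.4}$$
For $c_0\le1$ it follows that $\mathbb E[n\,\mathrm{err}(\widehat B^{(k)})\mathbf 1_{\mathcal A^c}]\le Cb_k/c_0$. Since $\hat e_{k+1}\le8\min\{\mathrm{err}(\widetilde B),\mathrm{err}(\widehat B^{(k)})\}+\Delta_k$, we obtain
$$n_{k+1}\mathbb E\hat e_{k+1}\le Cc_0\,n_k\mathbb E\hat e_k+Cb_k/c_0 .$$
This $C$ does not depend on $c_0$. Choose $c_0=1/(2C)$. Summing over $k$, and using $n_1\hat e_1\le\bar CmL$ and (3.4), gives
$$\sum_kn_k\,\mathbb E\big[\hat e_k+\mathrm{err}(\widehat B^{(k)})\big]\le C\sum_kb_k.\tag{3.5}$$

Finally we apply (2.2). The warm-up and the events $\mathcal F_l$ contribute at most $\bar CmL$. At a sound node, projection onto $\mathbb B_l$ does not increase the distance to $\theta_l$, and leaves it at most $2\varepsilon_0$. By Lemmas 1 and 3(b), the gains of epoch $k$ therefore satisfy
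$$n_k\sum_l\mathbb E\big[\|K_l-K^*_l\|_F^2\mathbf 1_{\rm sound}\big]\le Cn_k\,\mathbb E\,\mathrm{err}(\widehat B^{(k)})+\bar CmL .$$
For $k=1$ this follows directly from $n_1\le\bar CL$. The expectation of $p\sum_lw_l$ over the two blocks is at most $c_0n_k\mathbb E\hat e_k+Cb_k$.

Lemma 3(a) and (3.5) now give $\mathrm{Reg}\le C\sum_kb_k$. There are at most $CL$ epochs, and by (2.4) the terms $\Psi_G(n_k,V)$ sum to at most $C\Psi_G(T,V)$. This proves Theorem 1. ∎

### 3.1 Proof of Lemma 3

We drop the index $l$. With probability at least $1-CT^{-10}$, the node is sound, $\|x_{n_0}\|^2\le\bar CL$, and $\|\gamma_t\|^2+\|\eta_{t+1}\|^2\le\bar CL$ for all $t<T$. On this event, all gains used in the epochs contract the same norm $\|\cdot\|_P$ by the factor $\rho$. So $\|x_t\|^2\le\bar CL$ for all $t\ge n_0$, with a constant independent of $n_1$. For large $n_1$ the node does not retire.

The total cost always has second moment at most $\bar CT^4$. Indeed, Lemma 2(a) covers the warm-up and the time after retirement. In between, $\|x_t\|^2\le n_1$ and the gain has norm at most $C$, which also bounds the moments of the state at retirement. Cauchy–Schwarz then bounds the expected cost on $\mathcal F$ by $\bar C$.

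Now condition on the past of a block, and restart time at $0$. If the node is unsound or retired, set $\Xi=0$. Otherwise consider the trajectory with retirement disabled. It agrees with the true one outside $\mathcal F$, and satisfies
$$x_{t+1}=Fx_t+\sqrt{w/n}\,B\gamma_t+\eta_{t+1},\qquad F=A+BK,\quad\|F^t\|\le C\rho^t,\quad\|x_0\|^2\le n .$$
Hence $\sum_t\|\mathbb E\,x_tx_t^\top\|\le Cn$, which gives (a). Also $\sum_t\|x_t\|^2\le\bar Cn$ with probability at least $1-e^{-cn}$, so Lemma 9 in Appendix B gives (b).

For (c), define $\Xi=(nw)^{-1/2}\sum_tx_{t+1}\gamma_t^\top-B$ on this trajectory. It is centered and depends only on the node's own fresh noise. Collect that noise in a standard Gaussian vector $\omega$, and fix an entry $(a,j)$. Then
$$(x_{t+1,a})_{t<n}=\nu+M\omega,\qquad(\gamma_{t,j})_{t<n}=\Pi\omega,$$
where $\|\nu\|^2\le Cn$, $\|M\|\le C$, and $\Pi$ selects $n$ coordinates. Thus
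$$\sqrt w\,\xi=n^{-1/2}\big(\nu^\top\Pi\omega+\omega^\top M^\top\Pi\omega-\operatorname{Tr}M^\top\Pi\big).$$
The symmetric part of $M^\top\Pi$ has rank at most $2n$ and norm at most $C$. Diagonalizing it and using Cauchy–Schwarz gives (3.2). Lastly, the retirement rule ensures $\|\bar B\|_F\le\sum_t\|\gamma_t\|$, which gives the fourth moment bound. ∎

### 3.2 Proof of Lemma 4

Problem (3.1) separates over the $dp$ entries. Fix one entry. Let $b,\tilde b,\xi\in\mathbb R^m$ collect its values in $B,\widetilde B,\Xi$, and write its values in $\bar B$ as $b+\xi+\zeta$. By Lemma 3 and Cauchy–Schwarz, $\mathbb E\|\zeta\|^2\le\bar CmT^{-3}$.

With the optimal flows of (2.5), decompose
$$\xi=g+D^\top Z,\qquad g=\sum_l\xi_l(e_l-D^\top f_l),\qquad Z=\sum_l\xi_lf_l .$$
Let $h=\tilde b-b$. First-order optimality gives
$$\|h\|^2\le\langle\xi+\zeta,h\rangle+\lambda\|Db\|_1-\lambda\|D\tilde b\|_1 .$$
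Since $\|Dh\|_\infty\le4\kappa$, we have $\langle Z,Dh\rangle\le\lambda\|Dh\|_1+4\kappa\sum_e(|Z_e|-\lambda)_+$. Therefore
$$\|h\|^2\le\|g+\zeta\|^2+4\lambda\|Db\|_1+8\kappa\sum_{e\in H}(|Z_e|-\lambda)_+ .\tag{3.6}$$

Condition on the past. By independence and (3.2), $\mathbb E\|g\|^2\le C\,\mathcal C_N(r)/N$. The constraint in (2.5) gives $r|f_l(e)|/\sqrt{w_l}\le\sqrt L\le c\sqrt n$, so (3.2) also yields $\mathbb Ee^{\pm rZ_e}\le e^{CL}$. For large $C_2$,
$$\mathbb E(|Z_e|-\lambda)_+\le\frac2r\,e^{CL-r\lambda}\le\frac2{rT^4}.$$
As $H$ has at most $2mrN$ edges, the last sum in (3.6) has mean at most $4m/T^2$. Sum (3.6) over the $dp$ entries and multiply by $n=N/d$. ∎

### 3.3 Proof of Lemma 5

Since $z\alpha\ge1$, we have $\mathbb Ew_l=\mathbb E\min\{n,z\alpha/\upsilon_l\}\le z\alpha(1+L)$. This gives the energy bound.

Condition on everything before the $\upsilon_l$ are drawn, and put
$$\epsilon_l=\|B_l'-B_l\|_F,\qquad s_l=\frac{\epsilon_l^2}9\,\mathbf 1\{\epsilon_l^2>9z/n\},\qquad J_l(s)=\mathbf 1\{\upsilon_l<\alpha s\}\max\{s,1/\alpha\}.$$
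The variable $J_l(s)$ has mean $s$ and variance at most $s/\alpha$.

Call node $l$ *accurate* if $\|\bar B_l-B_l\|_F\le\delta_l$. At an accurate node, the $l$th term of $\mathrm{aud}(B')$ lies between $J_l(s_l)$ and $4J_l(\epsilon_l^2)$, for the following reasons.

- If the term is nonzero, then $\epsilon_l>\delta_l$. So $\upsilon_l<\alpha\epsilon_l^2$ and $\|\bar B_l-B'_l\|_F\le2\epsilon_l$.
- If $\upsilon_l<\alpha s_l$, then $\epsilon_l>3\delta_l$. So $\|\bar B_l-B_l'\|_F\ge2\epsilon_l/3>2\delta_l$.

For large $C_3$, (3.2) with $s=\pm\sqrt L$ shows that a node is inaccurate with probability at most $\bar CT^{-10}$. By Lemma 3(c) and $1/\alpha\le L$, the total expected violation of these comparisons is at most $\bar CmT^{-3}$.

If $J$ has mean $\mu>0$ and variance at most $\mu/\alpha$, then $(J-2\mu)_+$ and $(\mu-2J)_+$ are at most $(J-\mu)^2/\mu$. Both therefore have mean at most $1/\alpha$. Apply this to $\sum_lJ_l(\epsilon_l^2)$ and $\sum_lJ_l(s_l)$; a sum with mean zero vanishes. Since
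$$\mathrm{err}(B')\le9\sum_ls_l+9mz/n,$$
both inequalities hold with $\mathbb E\Delta_k\le C/\alpha+\bar CmL/n$. Finally, $n/\alpha\le Lp\sqrt{dmn}$. ∎

## 4 Proof of Theorem 2

Take $A_l=I/2$ and $\|B_l\|_F\le\beta$, where $\beta$ is a small absolute constant. The zero input shows that $P_l\preceq\frac43I$, so $\theta_l\in\Theta_2$. In this section $c,C$ are absolute and independent of $\beta$.

We may assume $T\ge\bar C$, because $\Psi_G\le pm\sqrt{dT}$ and $\mathrm{Reg}\ge-2dmT$. We may also assume that the regret is finite on all instances considered. Write $U=\sum_{l,t}\|u_{l,t}\|^2$ and $\|B\|_F^2=\sum_l\|B_l\|_F^2$.

**Lemma 6.** For small $\beta$ and any policy, there is an estimator $\widehat B$ such that, with $R=\mathrm{Reg}+\bar Cm$,
$$\mathbb EU\le C\big(R+T\|B\|_F^2\big),\qquad T\,\mathbb E\,\mathrm{err}(\widehat B)\le C\big(R+\beta^2T\|B\|_F^2\big).$$

**Choice of sets.** We claim that there are disjoint sets $S_i$ and numbers $\varphi_i\le\sqrt{dT|S_i|}$ such that, with $W=p\sum_i\varphi_i$,
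$$W\ge\tfrac14\Psi_G(T,V)-\bar Cm,\qquad\varphi_i\ge\frac{dp}{\beta^2},\qquad\frac{|\partial S_i|}{\sqrt{\varphi_i}}\le\frac V2,\qquad\sum_i\frac{p\,\varphi_i^{3/2}|\partial S_i|}{T|S_i|}\le V.\tag{4.1}$$
The second condition can be imposed last, by discarding sets, at a loss of $\bar Cm$.

If $V=0$, then $\Psi_G=p\sqrt{dTm}$, and we use the single set $[m]$ with $\varphi_1=\sqrt{dTm}$. If $V>0$, choose $r$ so that $\Phi:=\Phi_{dT}(r)$ satisfies $p\Phi=TV/r$. Then $\Psi_G\le2p\Phi$. When $\Phi\le2\sqrt{dTm}$, the set $[m]$ again suffices.

Otherwise take a family attaining $\Phi$, with $\varphi_i=\varphi(S_i)$. Discard the sets with $\varphi_i<2T|S_i|/(p\Phi)$, which loses at most $2Tm/(p\Phi)\le\Phi/2$. The remaining sets satisfy $|\partial S_i|\le r|S_i|/\sqrt{\varphi_i}$, and the last two conditions in (4.1) follow.

**The prior.** Put
$$\epsilon_i=\varphi_i^{-1/2},\qquad q_i=\frac{\beta^2\varphi_i^2}{dT|S_i|}\le\beta^2\le\frac14 .$$
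Draw independent $\omega_{iaj}\sim\mathrm{Bernoulli}(q_i)$. Set $(B_l)_{aj}=\epsilon_i\omega_{iaj}$ for $l\in S_i$, and $B_l=0$ outside these sets. Then $\|B_l\|_F\le\beta$ and $T\,\mathbb E\|B\|_F^2=\beta^2W$. Moreover,
$$\mathrm{TV}(B)\le v(\omega):=\sum_{i,a,j}\omega_{iaj}\epsilon_i|\partial S_i|,\qquad\mathbb Ev(\omega)\le\beta^2V.$$
Let $\mathcal G=\{v(\omega)\le V\}$, and fix $(i,a,j)$. By Markov's inequality, the other coordinates contribute at most $V/2$ to $v$ with probability at least $1/2$. In that case, by (4.1), both values of $\omega_{iaj}$ lead to $\mathcal G$.

**Testing one coordinate.** Fix such values of the other coordinates. Let $\mathbb P_0,\mathbb P_1$ be the laws of the interaction for $\omega_{iaj}=0,1$. Define
$$\ell_{iaj}=T\sum_{l\in S_i}(\widehat B_l-B_l)_{aj}^2,\qquad U_{ij}=\sum_{l\in S_i}\sum_t(u_{l,t})_j^2 .$$
The chain rule gives $\mathrm{KL}(\mathbb P_0\|\mathbb P_1)=\epsilon_i^2\,\mathbb E_0U_{ij}/2$.

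Consider the test that compares the average of $(\widehat B_l)_{aj}$ over $S_i$ with $\epsilon_i/2$. When it errs, $\ell_{iaj}\ge T|S_i|\epsilon_i^2/4$. By Pinsker's inequality, its two error probabilities sum to at least $1-\sqrt{\mathrm{KL}/2}\ge\frac12-\frac14\mathrm{KL}$. Multiplying by $q_i$ gives
$$q_i\,\mathbb E_0\ell_{iaj}+q_i\,\mathbb E_1\ell_{iaj}+\frac{\beta^2}{32d}\,\mathbb E_0U_{ij}\ \ge\ \frac{\beta^2\varphi_i}{8d}.$$
Use $1-q_i\ge\max\{q_i,1/2\}$, average over the other coordinates, and sum over $(i,a,j)$. This yields
$$\mathbb E\Big[\Big(T\,\mathrm{err}(\widehat B)+\frac{\beta^2}{16}U\Big)\mathbf 1_{\mathcal G}\Big]\ge\frac{\beta^2W}{16}.$$

Let $R^*$ be the largest value of $R$ over the finitely many instances in $\mathcal G$. By Lemma 6, the left side is at most $C\max\{R^*,0\}+C\beta^4W$. For a small enough absolute $\beta$, we get $\max\{R^*,0\}\ge c\beta^2W$. The proof of Lemma 6 shows that we may take $R\ge0$, so (4.1) proves Theorem 2. ∎

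### 4.1 Proof of Lemma 6

We work at one node, drop its index, and let $U$ denote its input energy. Write $x_t=x_t^\circ+x_t'$, where $x^\circ$ is the trajectory with zero input. Then $\mathbb Ex_t^\circ x_t^{\circ\top}\preceq\frac43I$ and $\sum_{t\le T}\|x'_t\|^2\le4\beta^2U$. Hence, for any fixed matrix $M$,
$$\mathbb E\sum_{t<T}\|Mx_t\|^2\le C\|M\|_F^2\,(T+\beta^2\,\mathbb EU).\tag{4.2}$$
Lemma 1 at $[I/2\ \ 0]$, together with (2.1), gives $\|K^*+\frac23B^\top\|_F\le C\beta\|B\|_F$.

Let $a=\mathbb E\sum_t\|u_t-K^*x_t\|^2$. We have
$$x_{t+1}=(I/2+BK^*)x_t+B(u_t-K^*x_t)+\eta_{t+1},\qquad\|I/2+BK^*\|\le3/4.$$
So $\mathbb E\|x_T\|_P^2\le Cd+C\beta^2a$. For small $\beta$, (2.2) gives $a+1\le2R_l$, where $R_l=\mathrm{Reg}_l+\bar C$. In particular $R_l>0$.

By (4.2), $\mathbb EU\le2a+CT\|B\|_F^2+C\beta^4\,\mathbb EU$, which proves the first claim. A second use of (4.2) gives
$$\mathbb E\sum_t\|u_t+\tfrac23B^\top x_t\|^2\le C\big(R_l+\beta^2T\|B\|_F^2\big).\tag{4.3}$$

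Let $\widehat B$ be a minimizer of $B'\mapsto\sum_t\|u_t+\frac23B'^\top x_t\|^2$, projected onto the Frobenius ball of radius $\beta$. With probability at least $1-e^{-cT}$, the Gaussian matrix $[\eta_1\cdots\eta_{T-1}]$ has smallest singular value at least $\sqrt T/2$. Since $\eta_t=x^\circ_t-x^\circ_{t-1}/2$, that of $[x_1^\circ\cdots x^\circ_{T-1}]$ is then at least $\sqrt T/3$.

If also $U\le T$ and $\beta\le1/24$, then $\sum_{t<T}x_tx_t^\top\succeq(T/16)I$. The projection property of least squares then gives
$$T\|\widehat B-B\|_F^2\le36\sum_t\|u_t+\tfrac23B^\top x_t\|^2 .$$
In all cases $T\|\widehat B-B\|_F^2\le4\beta^2T$. The remaining events therefore contribute at most $4\beta^2\,\mathbb EU+4Te^{-cT}$ in expectation. Combine this with (4.3) and the first claim, and sum over the nodes. ∎

## Appendix A. Proof of Proposition 1

If $\partial S$ contains an edge outside $H$, its endpoints are connected in each removed forest, so $S$ has at least $rN$ boundary edges in $H$. By (2.3), the packing functional of $H$ is therefore at most $\Phi_N(r)+m$. From now on, boundaries, $\varphi$ and $\Phi=\Phi_N(r)$ refer to $H$. All constants are absolute.

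We first show that fractional packings can be rounded.

**Lemma 7.** Let $\mu(S)\ge0$ be weights on nonempty sets, with $\sum_{S\ni u}\mu(S)\le1$ for every node $u$. Then $\Sigma:=\sum_S\mu(S)\varphi(S)\le2^{12}\Phi$.

*Proof.* Put $\pi_S=\varphi(S)^{3/2}/(r|S|)$, so that $\pi_S|\partial S|\le\varphi(S)$. Order the sets by decreasing $\pi_S$. Sample each independently with probability $\mu(S)/4$. For sampled $S$, let $S'$ be $S$ minus all earlier sampled sets. The sets $S'$ are disjoint.

Given that $S$ is sampled, it loses at most a quarter of its nodes in expectation. So $|S'|\ge|S|/2$ with probability at least $1/2$. The sampled sets with this property have expected total $\varphi$-value at least $\Sigma/8$.

Suppose an edge lies in some $\partial S'$. The first sampled set meeting this edge contains exactly one of its endpoints. The edge lies in at most two boundaries $\partial S'$, and neither belongs to an earlier set. Summing over sampled sets, we get
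$$\sum\pi_S|\partial S'|\le2\sum\pi_S|\partial S|\le2\sum\varphi(S).$$
Hence the sampled sets with $\pi_S|\partial S'|>8\varphi(S)$ have expected total value at most $\Sigma/16$.

For some outcome, then, sets of total value at least $\Sigma/16$ satisfy both $|S'|\ge|S|/2$ and $|\partial S'|\le8r|S|/\sqrt{\varphi(S)}$. Each of these has $\varphi(S')\ge\varphi(S)/256$. ∎

Next give the edges resistances $c_e>0$. For $f:[m]\to[0,\infty)$ define
$$X(f)=\int_0^\infty\varphi(\{f>a\})\,da,\qquad Y(f)=\sum_{e=\{u,v\}}c_e\big(f(u)+f(v)\big),\qquad \mathcal D(f)=\sum_{e=\{u,v\}}\frac{(f(u)-f(v))^2}{c_e}.$$

**Lemma 8 (Nash-type inequality).**
$$\|f\|^2\le\frac{64X(f)^2}N+\frac{46}r\sqrt{X(f)Y(f)\mathcal D(f)} .$$

*Proof.* For $k\in\mathbb Z$ let $I_k=[2^k,2^{k+1}]$ and $s_k=|\{f\ge2^{k+1}\}|$. Let $X_k$ be the part of the integral $X(f)$ over $I_k$, and $b_k$ the average of $|\partial\{f>a\}|$ over $a\in I_k$. Let $f_k$ be $f$ clipped to $I_k$.

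By the coarea formula, the total variation of $f_k$ is $2^kb_k$. Every edge on which $f_k$ varies has an endpoint where $f>2^k$, so these edges have total resistance at most $2^{-k}Y(f)$. Cauchy–Schwarz gives
$$b_k^2\le8^{-k}\,Y(f)\,\mathcal D(f_k).$$
On at least half of $I_k$, the level set has at least $s_k$ nodes and at most $2b_k$ boundary edges. For $s_k>0$, therefore,
$$X_k\ge2^{k-1}\min\big\{\sqrt{Ns_k},\ (rs_k/(2b_k))^2\big\}.$$
Whichever term is smaller, we obtain
$$4^ks_k\le\frac{4X_k^2}N+\frac1r\sqrt{8X_kY(f)\mathcal D(f_k)} .$$
Now sum over $k$. Use $\|f\|^2\le16\sum_k4^ks_k$, $\sum_kX_k=X(f)$, $\sum_k\mathcal D(f_k)\le\mathcal D(f)$, and Cauchy–Schwarz. ∎

**Duality.** Zero flows are strictly feasible in (2.5), so strong duality holds. For multipliers $c_e\ge0$, let
$$R_l=\min_f\Big\{N\|e_l-D^\top f\|^2+\sum_ec_ef(e)^2\Big\}\le N,$$
where $f$ ranges over flows on $H$. This is the effective resistance from $l$ to a ground joined to every node by resistance $N$. Taking $w_l=\max\{1,\sqrt{R_l}\}$ in the Lagrangian gives
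$$\mathcal C_N(r)\le\sup_{c\ge0}\Big\{2m+2\sum_l\sqrt{R_l}-\frac L{r^2}\sum_ec_e\Big\}.\tag{A.1}$$
Since $R_l$ is nondecreasing in $c$, it suffices to consider $c>0$.

**Heat flow.** Let $\Lambda$ be the Laplacian of $H$ with conductances $1/c_e$. Put $h_{l,t}=e^{-t\Lambda}e_l$ and $q_l(t)=\|h_{l,t}\|^2$. Then $q_l(0)=1$ and $q_l'(t)=-2\mathcal D(h_{l,t})\le0$. Solving the quadratic problem that defines $R_l$ gives
$$R_l=e_l^\top(N^{-1}I+\Lambda)^{-1}e_l=2\int_0^\infty e^{-2t/N}q_l(t)\,dt\le3\int_0^Nq_l(t)\,dt\le3+3\sum_\tau\tau q_l(\tau).\tag{A.2}$$
Here $\tau$ runs over the at most $4L$ powers of two in $[1,N]$.

For a constant $M\ge1$, set
$$Q_l(t)=MX(h_{l,t})+\frac{Y(h_{l,t})}{Mr^2}.$$
The matrix $e^{-t\Lambda}$ is doubly stochastic. So the level sets of all the $h_{l,t}$, weighted by $da$, cover each node with total weight one. Lemma 7 gives
$$\sum_lQ_l(t)\le2^{12}M\Phi+\frac2{Mr^2}\sum_ec_e\qquad\text{for every }t.\tag{A.3}$$
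Lemma 8 gives $q_l\le64Q_l^2/N+23Q_l\sqrt{\mathcal D(h_{l,t})}$.

Let $\bar Q_l(\tau)$ be the average of $Q_l$ over $[0,\tau]$. We claim that
$$\tau q_l(\tau)\le C\bar Q_l(\tau)^2,\tag{A.4}$$
with $C$ independent of $M$. Assume $\tau q_l(\tau)>512\bar Q_l(\tau)^2$, since otherwise there is nothing to prove. On at least half of $[0,\tau]$ we have $Q_l\le2\bar Q_l(\tau)$. At those times $64Q_l^2/N\le q_l/2$, and hence
$$(1/q_l)'=2\mathcal D(h_{l,t})/q_l^2\ge c/\bar Q_l(\tau)^2 .$$
At all other times this derivative is nonnegative. Integrating proves (A.4).

Combining (A.2)–(A.4),
$$\sum_l\sqrt{R_l}\le Cm+CL\Big(M\Phi+\frac1{Mr^2}\sum_ec_e\Big).$$
For a large enough absolute $M$, the last term is absorbed by the negative term in (A.1). This proves Proposition 1. ∎

## Appendix B. Some technical tools

### B.1 Proof of Lemma 1

By (2.1), $I\preceq P\preceq\kappa I$, $\|K\|^2\le\kappa$, and $F^\top PF\preceq(1-1/\kappa)P$ for $F=A+BK$. For small $\varepsilon_0$, the gain $K(\theta)$ still contracts $\|\cdot\|_{P(\theta)}$ under every $\theta'$ in the ball. So $\theta'$ is stabilizable and $\|P(\theta')\|\le C$.

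By (2.1) again, throughout the ball the optimal gains are bounded and the optimal closed loops satisfy $\|F^t\|\le C(1-c)^t$. The implicit function theorem shows that $P$ is smooth there, with
$$\dot P=F^\top\dot PF+E^\top PF+F^\top PE,\qquad E=\dot A+\dot BK .$$
Summing this Lyapunov equation gives $\|\dot P\|_F\le C\|\dot\theta\|_F$. The formula for $K$ then gives $\|\dot K\|_F\le C\|\dot\theta\|_F$. Integrate along the segment from $\theta$ to $\theta'$. The contraction claim follows after shrinking $\varepsilon_0$. ∎

### B.2 Least squares

The next lemma is a simple case of the small-ball analysis in [23].

**Lemma 9.** Let $y_t=\Theta z_t+\zeta_t$ for $0\le t<n$, in dimensions at most $d+p$. Assume that, for a filtration $(\mathcal H_t)$:

- $z_t$ is $\mathcal H_t$-measurable and, for $t\ge1$, is Gaussian with covariance $\succeq cI$ given $\mathcal H_{t-1}$;
- $\zeta_t$ is $\mathcal H_{t+1}$-measurable and is centered Gaussian with covariance $\preceq CI$ given $\mathcal H_t$.

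Let $\Gamma$ depend only on $\kappa,d,p$, and let $\bar CL\le n\le T$. Outside an event of probability $T^{-10}$, the bound $\sum_t\|z_t\|^2\le\Gamma n$ implies that least squares satisfies $\|\widehat\Theta-\Theta\|_F^2\le\bar CL/n$.

*Proof.* For a unit vector $v$ and $t\ge1$, we have $|\langle v,z_t\rangle|\ge c$ with conditional probability at least $1/2$. By Azuma's inequality, $\sum_t\langle v,z_t\rangle^2\ge cn$ except with probability $e^{-cn}$. A union bound over a net of mesh $c/\sqrt\Gamma$ gives $\Sigma:=\sum_tz_tz_t^\top\succeq cnI$ whenever $\operatorname{Tr}\Sigma\le\Gamma n$.

By [1, Theorem 1], for each coordinate $a$, with probability at least $1-\delta$,
$$\Big\|\sum_tz_t\zeta_{t,a}\Big\|^2_{(I+\Sigma)^{-1}}\le C\log\big(\det(I+\Sigma)/\delta^2\big).$$
Take $\delta=T^{-10}/(2d+2p)$. The right side is then at most $\bar CL$, and the claim follows. ∎

### B.3 Proof of Lemma 2

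Let $\mathcal N\subset\Theta_\kappa$ be a finite $\varepsilon_0/4$-net in Frobenius norm, and list its optimal gains cyclically. $\mathrm{Safe}(n)$ runs in phases. Phase $k$ starts at time $t_k$ and plays $u_t=Kx_t+\gamma_t$, with $K$ the $k$th gain and $\gamma_t\sim\mathcal N(0,I_p)$. It ends just after the first step $t$ at which
$$\sum_{s=t_k}^t\|x_s\|^2>C_1\big(\|x_{t_k}\|^2+kn\big).$$

Let $\chi=\sum_{t<n}(\|\gamma_t\|^2+\|\eta_{t+1}\|^2)$. By Lemma 1, one of the gains contracts $\|\cdot\|_P$. For that gain and large $C_1$, the left side is at most $C_1(\|x_{t_k}\|^2+\chi)$. So there are at most $\bar k=\chi/n+|\mathcal N|+1$ phases.

Every step satisfies $\|x_{t+1}\|^2\le C(\|x_t\|^2+\chi)$. Hence the cost of phase $k$, plus the squared norm of the next state, is at most $C(\|x_{t_k}\|^2+\bar kn)$. By induction,
$$J\le C^{\bar k}(\|x\|^2+n)\le\bar C\,C^{\chi/n}(\|x\|^2+n).$$
The variable $\chi$ is chi-squared with $n(d+p)$ degrees of freedom. Thus $\mathbb EC^{2\chi/n}\le\bar C$ for large $n$, and $\chi\le2n(d+p)$ with probability at least $1-e^{-cn}$. This proves (a).

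The gain used at time $t$ is determined by $x_0,\dots,x_{t-1}$. So Lemma 9 applies with $z_t=(x_t,u_t)$ and $y_t=x_{t+1}$, and with $\Gamma$ from (a). For large $n_0=\lceil\bar CL\rceil$, least squares is within $\varepsilon_0/4$ of $\theta$ with probability at least $1-2T^{-10}$. Its nearest point $\theta^0\in\mathcal N$ satisfies (b). ∎

## Appendix C. Proof of Corollaries 2 and 3

Let $N=dT$. A nonempty proper subset has $|\partial S|\ge1$, so
$$\varphi(S)\le(N|S|)^{1/3}(r^2|S|^2)^{1/3}=N^{1/3}r^{2/3}|S|.$$
Hence $\Phi_N(r)\le\sqrt{Nm}+m\min\{\sqrt N,N^{1/3}r^{2/3}\}$. On the path, intervals of length about $(N/r^4)^{1/3}$, clipped to $[1,m]$, attain this order. Minimizing over $r$ proves Corollary 2.

Under the hypothesis of Corollary 3, $\varphi(S)\le r^2|S|/(c_1\bar\Delta)^2$ for $|S|\le m/2$. A disjoint family has at most one larger set. Conversely, at least half the nodes have degree at most $2\bar\Delta$, and we may pack either these singletons or the set $[m]$. Therefore
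$$\Phi_N(r)\asymp\sqrt{Nm}+m\min\{\sqrt N,\ r^2/\bar\Delta^2\}.$$
Minimizing over $r$ proves Corollary 3. ∎
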